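\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Concavity under mixed boundary conditions]{Concavity under mixed boundary conditions \\ by a three-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a planar convex sector with non-obtuse vertices, with Neumann conditions on its two straight sides and a Dirichlet condition on the remaining arc. Bucur and Fragal\`a have proved that the square root of its torsion function and the logarithm of its ground state have negative definite Hessian. We give a short proof of their theorem, based on the maximization of a function of three points linked by an order relation. The argument works directly in the given, possibly nonsmooth, domain. It needs no continuity method, no constant rank theorem and no second order analysis at the boundary. It also locates the hot spot and yields the Brunn--Minkowski inequalities for the two associated energies.
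\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to a short proof of a recent theorem of Bucur and Fragal\`a \cite{BF} on the concavity of solutions to two model elliptic problems with mixed Dirichlet--Neumann conditions. The domain is a planar convex set bounded by two insulated segments with a common endpoint, and by an arc kept at zero temperature.

Much of the recent work on such problems is motivated by the hot spots conjecture, and deals with the monotonicity of the first eigenfunction and the position of its maximum \cite{AR,CGY,Hat,LY}; see \cite{GHLZ} for the torsion function of a right triangle. Concavity, in contrast, has been studied mostly under pure Dirichlet conditions. There the basic results are those of Makar-Limanov \cite{ML} for the torsion function and of Brascamp--Lieb \cite{BL} for the ground state. They were followed by two general techniques: the concavity maximum principle of Korevaar and Kennington \cite{Kor,Ken}, and the continuity method based on the constant rank theorem \cite{CF,KL}. Other boundary conditions may destroy concavity, as shown in \cite{ACH} for the Robin ground state.

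\smallskip
We adopt the setting of \cite{BF}. A \emph{convex curvilinear sector} is a bounded open convex set $\Om\subset\R^2$ whose boundary contains two open segments $S_1=(O,A_1)$ and $S_2=(O,A_2)$. We put
$$
\Gamma_N:=S_1\cup S_2,\qquad \Gamma_D:=\partial\Om\setminus(\Gamma_N\cup\{O\}),
$$
and we require no smoothness of $\Gamma_D$. We say that $\Om$ is \emph{non-obtuse} if the openings of its tangent cones at $O$, $A_1$, $A_2$ belong to $(0,\frac\pi2]$. Both problems of interest have the form
\begin{equation}\label{f:pb}
-\Delta u=\mu\,u^q\ \text{ in }\Om,\qquad u=0\ \text{ on }\Gamma_D,\qquad \partial_\nu u=0\ \text{ on }\Gamma_N,
\end{equation}
with $\mu>0$, $0\le q\le1$ and $u^0:=1$. By a \emph{solution} we mean a nonnegative, nontrivial weak solution in the space $H^1_{\Gamma_D}(\Om)$ of $H^1$ functions with zero trace on $\Gamma_D$. The \emph{mixed torsion function} is the solution for $q=0$ and $\mu=1$. The \emph{mixed ground state} is the unique solution with unit $L^2$ norm for $q=1$ and $\mu=\lambda(\Om)$, the first mixed eigenvalue.

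\begin{theorem}[{\cite[Theorem 1]{BF}}]\label{t:main}
Let $\Om$ be a non-obtuse convex curvilinear sector. Then:

-- for the mixed torsion function $u$, the matrix $\nabla^2\sqrt u$ is negative definite at every point of $\Om$;

-- for the mixed ground state $u$, the matrix $\nabla^2\log u$ is negative definite at every point of $\Om$.
\end{theorem}

The proof in \cite{BF}, the only one we are aware of, first reduces by approximation to a smooth arc $\Gamma_D$ meeting the sides orthogonally. It then deforms a circular sector into $\Om$, extending the solutions by reflection. Degeneracy of the Hessian along the deformation is excluded by the constant rank theorem in the interior, by a boundary lemma of Korevaar near $\Gamma_D$, and by second order Fourier and Bessel expansions near $O$.

We replace this scheme by a single maximization. The classical concavity function compares the values of $f$ at $x$ and $y$ with its value at $m=(1-t)x+ty$. If $x$ lies on a Neumann side, pushing it inwards also displaces $m$, and the effect has a sign only if $f$ is already known to be monotone. Our idea is to set the third point free. Place $O$ at the origin, let $e_i:=A_i/|A_i|$, and write
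$$
z\preceq m\quad\Longleftrightarrow\quad z\cdot e_1\le m\cdot e_1\ \text{ and }\ z\cdot e_2\le m\cdot e_2 .
$$
For $q<1$ and $f=u^{(1-q)/2}$ we prove that
$$
f(z)\ \ge\ (1-t)f(x)+tf(y)\qquad\text{whenever } z\preceq(1-t)x+ty .
$$
This expresses concavity and monotonicity at once. It is easier to prove than concavity alone, because at the relevant maximum each of the three points can be pushed off the Neumann boundary separately. The ground state is reached as $q\to1$, and strictness follows from the strong maximum principle.

The other ingredients are classical. The interior computation is Kennington's \cite{Ken}; we only observe that it remains valid when $x$ or $y$ lies on $\Gamma_D$, so that Hopf's lemma is not needed. A small tilt is the usual way to treat Neumann conditions in comparison arguments \cite[Section 7]{CIL}, and limits in the exponent are a familiar device (see e.g.\ \cite{GMS}). For strictness we use Makar-Limanov's superharmonic function \cite{ML} and a computation in the spirit of \cite{CF,SWYY}, both carried out below. The cone spanned by $e_1,e_2$ also appears in \cite[Section 3.2]{BF}, where Theorem \ref{t:main} is used to identify it with the range of $-\nabla\log u$. No result of \cite{BF} enters our proofs.

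\smallskip
Two further statements of \cite{BF} come at little extra cost. The first concerns the hot spot; for the ground state, see also \cite{AR}.

\begin{corollary}\label{c:hot}
Let $\Om$ and $u$ be as in either case of Theorem \ref{t:main}. Then $u$ decreases strictly along every segment of $\oOm$ which starts from $O$, or starts from a point of $\Gamma_N$ in the normal direction. In particular, $O$ is the only local maximum point of $u$ in $\oOm$.
\end{corollary}

The second concerns $\lambda(\Om)$ and the mixed torsional rigidity $\tau(\Om)$, which is the integral of the mixed torsion function. It is the counterpart of the Dirichlet inequalities in \cite{Bo85,BL}. In \cite{BF} the two functionals are treated by different methods; here one argument covers both.

\begin{theorem}\label{t:BM}
Let $\Om_0,\Om_1$ be non-obtuse convex curvilinear sectors whose Neumann sides lie on the same two half-lines from $O$. For $t\in(0,1)$ and $\Om_t:=(1-t)\Om_0+t\Om_1$, we have
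\begin{align*}
\tau(\Om_t)^{1/4}&\ge(1-t)\,\tau(\Om_0)^{1/4}+t\,\tau(\Om_1)^{1/4},\\
\lambda(\Om_t)^{-1/2}&\ge(1-t)\,\lambda(\Om_0)^{-1/2}+t\,\lambda(\Om_1)^{-1/2}.
\end{align*}
\end{theorem}

\emph{Open questions.} Our method suggests a way to approach two of the problems raised in \cite{BF}.
\begin{itemize}
\item[a.] In higher dimension, is the order induced by a polyhedral cone with non-obtuse dihedral angles enough to obtain Theorem \ref{t:main}? The Neumann regularity theory for such cones is developed in \cite{EL}.
\item[b.] Under Robin conditions on the sides, $x$ and $y$ can still be pushed inwards, but the boundary condition has the wrong sign for $z$. Can this be compensated?
\end{itemize}

\section{Proofs of Theorem \ref{t:main} and Corollary \ref{c:hot}}

Let $\alpha$ be the angle at $O$, let $n_i$ be the inner unit normal along $S_i$, and let
$$
X:=\{p\in\R^2:\ p\cdot n_1>0,\ p\cdot n_2>0\}
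$$
be the open cone spanned by $e_1$ and $e_2$. Thus $z\preceq m$ if and only if $p\cdot z\le p\cdot m$ for all $p\in\overline X$. Since $\Om$ is convex, being non-obtuse amounts to
\begin{equation}\label{f:strip}
0<x\cdot e_i<|A_i|\qquad\forall x\in\Om,\quad i=1,2 .
\end{equation}
In other words, $\oOm$ projects orthogonally onto each $\overline{S_i}$.

We set $e:=e_1+e_2\in X$, and we define an inward direction on $\Gamma_N\cup\{O\}$ by $d(x):=n_i$ for $x\in S_i$ and $d(O):=e$. Then $x+s\,d(x)\in\Om$ for small $s>0$, and
\begin{equation}\label{f:d}
0\preceq d(x),\qquad p\cdot d(x)>0\quad\forall p\in X .
\end{equation}

We need two preliminary lemmas. The first one is where the assumption on the angles does its work.

\begin{lemma}\label{l:geo}
Let $z\in\oOm$ and $m\in\Om$ satisfy $z\preceq m$. Then $z\notin\Gamma_D$. Moreover, if $z\in\Gamma_N\cup\{O\}$, then $z+s\,d(z)\preceq m$ for small $s>0$.
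\end{lemma}

\begin{proof}
By \eqref{f:strip}, $z\ne A_1,A_2$. Suppose that $z$ is another point of $\Gamma_D$, so that $z\in X$, and let $p$ be an outer normal to a supporting line of $\Om$ at $z$. The projection $z-(z\cdot n_i)n_i$ belongs to $\overline{S_i}\subset\oOm$, and $z\cdot n_i>0$. Hence $p\cdot n_i\ge0$ for $i=1,2$, that is, $p\in\overline X$. This gives $p\cdot z\le p\cdot m$, which is impossible because $m$ is an interior point.

If $z=O$, both inequalities defining $z\preceq m$ are strict by \eqref{f:strip}. If $z\in S_1$, say, moving $z$ along $n_1$ does not affect the first inequality. The second one is strict, since $e_2=\cos\alpha\,e_1+\sin\alpha\,n_1$ and so
$$
(m-z)\cdot e_2=\cos\alpha\,(m-z)\cdot e_1+\sin\alpha\;m\cdot n_1>0 .\qedhere
$$
\end{proof}

The second lemma is a routine regularity statement.

\begin{lemma}\label{l:reg}
Every solution $u$ of \eqref{f:pb} belongs to $C(\oOm)\cap C^\infty(\Om)$, vanishes on $\Gamma_D$, is positive on $\oOm\setminus\Gamma_D$, and satisfies
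\begin{equation}\label{f:neu}
u(x+s\,d(x))=u(x)+o(s)\quad\text{as }s\to0^+,\qquad\forall x\in\Gamma_N\cup\{O\}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $X$ with $\{x\in\mathbb C:0<\arg x<\alpha\}$ and put $\beta:=\alpha/\pi$. The image of $\oOm\setminus\Gamma_D$ under $x\mapsto\zeta=x^{1/\beta}$ and its mirror image in the real axis form a bounded Lipschitz domain $D$. By conformal invariance of the Dirichlet integral, the even extension $U$ of $u(\zeta^\beta)$ lies in $H^1_0(D)$ and solves weakly
$$
-\Delta U=\mu\beta^2|\zeta|^{2\beta-2}\,U^q\quad\text{in }D .
$$
Since $U$ belongs to every $L^r(D)$ with $r<\infty$, the right hand side is in $L^r(D)$ for $1<r<1/(1-\beta)$. By linear theory \cite[Chapters 7--9]{GT}, a function in $H^1_0(D)$ whose Laplacian is in $L^r(D)$, with $1<r<2$, is continuous on $\overline D$, vanishes on $\partial D$, and belongs to $W^{2,r}_{\rm loc}(D)\subset C^{0,2-2/r}_{\rm loc}(D)$.

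Being superharmonic, nonnegative and nontrivial, $U$ is positive in $D$, and hence smooth in $D\setminus\{0\}$. Its evenness gives \eqref{f:neu} on $\Gamma_N$. Finally, $U\in C^{0,\gamma}_{\rm loc}(D)$ for all $\gamma<2\beta$. Choosing $\gamma>\beta$ we get $|u(x)-u(O)|\le c|x|^{\gamma/\beta}=o(|x|)$, which gives \eqref{f:neu} at $O$.
\end{proof}

We come to the heart of the matter. Given $t\in(0,1)$, we write $m:=(1-t)x+ty$ and
$$
T:=\big\{(x,y,z)\in\oOm\times\oOm\times\oOm:\ z\preceq m\big\}.
$$
This is a compact convex subset of $\R^6$ with nonempty interior.

\begin{proposition}\label{p:three}
Let $u$ be a solution of \eqref{f:pb} with $0\le q<1$, and let $f:=u^{(1-q)/2}$. Then
$$
\C(x,y,z):=(1-t)f(x)+tf(y)-f(z)\le0\qquad\forall(x,y,z)\in T .
$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:reg}, $f$ satisfies \eqref{f:neu}. In $\Om$ it solves
\begin{equation}\label{f:eqf}
-f\Delta f=B(\nabla f),\qquad B(p):=\frac{(1-q)\mu}{2}+\frac{1+q}{1-q}\,|p|^2 .
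\end{equation}
The function $\log B$ is Lipschitz on $\R^2$, say with constant $L$.

Assume that $M:=\max_T\C>0$. For $\eps>0$, let $(x,y,z)$ be a maximum point in $T$ of
$$
\C_\eps(x,y,z):=\C(x,y,z)+\eps\,e\cdot(m+z).
$$
If $\eps$ is small, then $\C(x,y,z)\ge M/2$. In particular, $x$ and $y$ are not both on $\Gamma_D$.

\smallskip
\emph{Position of the three points.} If $x\in\Gamma_N\cup\{O\}$, replace it by $x+s\,d(x)$ with $s>0$ small. By \eqref{f:d} and \eqref{f:neu}, the triple stays in $T$ and $\C_\eps$ increases by $(1-t)\eps s\,e\cdot d(x)+o(s)>0$, against maximality. The same applies to $y$. So $x,y\in\Om\cup\Gamma_D$ and at least one of them is in $\Om$, whence $m\in\Om$.

Now Lemma \ref{l:geo} shows that $z\notin\Gamma_D$. It also shows that, if $z\in\Gamma_N\cup\{O\}$, we may replace $z$ by $z+s\,d(z)$ without leaving $T$. This would increase $\C_\eps$ by $\eps s\,e\cdot d(z)+o(s)>0$. Therefore $z\in\Om$.

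\smallskip
\emph{Optimality conditions.} The variations $(x+\xi,\,y+\eta,\,z+(1-t)\xi+t\eta)$ leave $m-z$ unchanged. They are thus admissible for small $\xi$ and $\eta$, provided a point lying on $\Gamma_D$ is not moved. At first order, they show that $\nabla f$ equals
$$
p:=\nabla f(z)-2\eps e
$$
at each of the points $x,y$ which lies in $\Om$. Next, put
$$
a:=f(x),\qquad b:=f(y),\qquad c:=(1-t)a+tb>0,
$$
and take $\xi=ah$, $\eta=bh$ with $h\in\R^2$. Since $f=0$ on $\Gamma_D$, this choice does not move a point of $\Gamma_D$. Hence $h\mapsto\C_\eps(x+ah,y+bh,z+ch)$ is smooth near $h=0$ and has a local maximum there. Taking its Laplacian and using \eqref{f:eqf}, we get
$$
0\ \ge\ (1-t)a^2\Delta f(x)+tb^2\Delta f(y)-c^2\Delta f(z)\ =\ -c\,B(p)+\frac{c^2}{f(z)}\,B(p+2\eps e),
$$
where the term in $x$ (or $y$) is absent if $a=0$ (or $b=0$). As $|e|\le2$, it follows that $c\le f(z)\exp(4L\eps)$. Thus
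$$
\frac M2\le c-f(z)\le\big(\exp(4L\eps)-1\big)\max_{\oOm}f ,
$$
which is false for small $\eps$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.} Let $w:=\sqrt u$ in the case of the torsion function, and $w:=\log u$ in the case of the ground state.

\smallskip
\emph{Step 1: $w$ is concave.} For the torsion function, take $q=0$ and $z=m$ in Proposition \ref{p:three}. For the ground state, let $0<q<1$ and
\begin{equation}\label{f:muq}
\mu_q(\Om):=\min\Big\{\int_\Om|\nabla v|^2:\ v\in H^1_{\Gamma_D}(\Om),\ \|v\|_{L^{q+1}}=1\Big\}.
\end{equation}
The direct method provides a minimizer $u_q\ge0$, which solves \eqref{f:pb} with $\mu=\mu_q$. By Proposition \ref{p:three} and the arithmetic-geometric mean inequality,
\begin{equation}\label{f:log}
u_q(z)\ge u_q(x)^{1-t}\,u_q(y)^t\qquad\forall(x,y,z)\in T .
\end{equation}
Let $q\to1$. Testing \eqref{f:muq} with a multiple of $u$ gives $\limsup\mu_q\le\lambda(\Om)$, while H\"older's inequality gives $\liminf\|u_q\|_{L^2}\ge1$. Since $\lambda(\Om)\|u_q\|_{L^2}^2\le\mu_q$, we obtain
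\begin{equation}\label{f:lim}
\mu_q(\Om)\to\lambda(\Om),\qquad\|u_q\|_{L^2}\to1 .
\end{equation}
So, along a sequence, $u_q$ converges weakly in $H^1$, strongly in $L^2$ and almost everywhere to a nonnegative normalized minimizer of the Rayleigh quotient, that is, to $u$. Hence $u$ satisfies \eqref{f:log} almost everywhere in $T$, and by continuity everywhere in $T$. The choice $z=m$ shows that $\log u$ is concave.

\smallskip
\emph{Step 2: $\nabla^2w$ is negative definite at some point $x_0\in\Om$.} For $p\in X$, maximize $w(x)+p\cdot x$ over $\oOm$. On $\Gamma_D$ we have $w=0<w(O)$ for the torsion function and $w=-\infty$ for the ground state, so the maximum is not attained there if $|p|$ is small. By \eqref{f:d} and \eqref{f:neu}, it is not attained on $\Gamma_N\cup\{O\}$ either. Thus $-p\in\nabla w(\Om)$ for all small $p\in X$, and $\nabla w(\Om)$ has positive measure. By Sard's lemma, $\det\nabla^2w(x_0)\ne0$ for some $x_0\in\Om$, and the claim follows from Step 1.

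\smallskip
\emph{Step 3: conclusion for the ground state.} Fix a unit vector $\xi$ and let $g:=-w_{\xi\xi}\ge0$. Differentiating twice the equation $-\Delta w=\lambda(\Om)+|\nabla w|^2$, we find
$$
\Delta g+2\nabla w\cdot\nabla g=2\,|\nabla^2w\,\xi|^2\le2\,|\Delta w|\,g ,
$$
because $A^2\le({\rm tr}\,A)A$ for the positive semidefinite matrix $A=-\nabla^2w$. Since $g(x_0)>0$, the strong maximum principle gives $g>0$ in $\Om$.

\smallskip
\emph{Step 4: conclusion for the torsion function.} Let $\partial,\dbar$ be the Wirtinger derivatives, and set $\varphi:=\partial u$, $\psi:=\partial\varphi$. We have $\dbar\varphi=-\frac14$, so $\psi$ is holomorphic, and
$$
4w^3\,\partial\dbar w=-\Big(\frac u2+|\varphi|^2\Big),\qquad 4w^3\,\partial^2w=2u\psi-\varphi^2 .
$$
As $\det\nabla^2w=4\big((\partial\dbar w)^2-|\partial^2w|^2\big)$, Makar-Limanov's function is
$$
P:=4u^2\det\nabla^2w=\frac u4+|\varphi|^2-4u|\psi|^2+2\overline\psi\varphi^2+2\psi\overline\varphi^{\,2}.
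$$
Using $\dbar u=\overline\varphi$, $\dbar\,\overline\varphi=\overline\psi$ and $\dbar\,\overline\psi=\overline{\psi'}$, we see that the terms of $\dbar P$ without $\overline{\psi'}$ cancel, and
$$
\dbar P=2\,\overline{\psi'}\,(\varphi^2-2u\psi),\qquad\Delta P=4\,\partial\dbar P=-16\,u\,|\psi'|^2\le0 .
$$
So $P$ is superharmonic. It is nonnegative by Step 1 and positive at $x_0$, hence positive in $\Om$. The negative semidefinite matrix $\nabla^2w$ is therefore nonsingular everywhere in $\Om$.
\qed

\bigskip
\noindent{\bf Proof of Corollary \ref{c:hot}.} Taking $x=y$ in Proposition \ref{p:three}, or in the limit form of \eqref{f:log}, we get $u(z)\ge u(x)$ whenever $z\preceq x$. By \eqref{f:strip} and \eqref{f:d}, $u$ is then nonincreasing along the segments in the statement. If the relative interior of the segment lies in $\Om$, monotonicity is strict because $w$ is strictly concave. Otherwise the segment lies in some $\overline{S_i}$. By even reflection, $u$ is real analytic on $S_i$, and it is not constant there since $u(O)>0=u(A_i)$. So monotonicity is strict in this case too.
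\qed

\section{Proof of Theorem \ref{t:BM}}

The sum of the Neumann sides of $(1-t)\Om_0$ and $t\Om_1$ along each half-line is a side of $\Om_t$, and \eqref{f:strip} is preserved by Minkowski combinations. So $\Om_t$ is a non-obtuse sector with the same cone $X$.

Fix $q\in[0,1)$. For $j\in\{0,1,t\}$, let $v_j$ be the following solution of \eqref{f:pb} in $\Om_j$ with $\mu=1$: the torsion function if $q=0$, and $\mu_q(\Om_j)^{-1/(1-q)}$ times a nonnegative minimizer of \eqref{f:muq} if $q>0$. Then
$$
\int_{\Om_j}v_j^{q+1}=\begin{cases}\tau(\Om_j)&\text{if }q=0,\\ \mu_q(\Om_j)^{-(1+q)/(1-q)}&\text{if }q>0.\end{cases}
$$

Set $f_j:=v_j^{(1-q)/2}$. The proof of Proposition \ref{p:three} applies word for word to
$$
(1-t)f_0(x)+tf_1(y)-f_t(z),\qquad(x,y,z)\in\oOm_0\times\oOm_1\times\oOm_t,\quad z\preceq m .
$$
Indeed, the three functions solve the same equation \eqref{f:eqf}, and the three sectors share the order $\preceq$ and the directions $n_1,n_2,e$. Moreover $m\in\Om_t$ as soon as $x\in\Om_0$ or $y\in\Om_1$, so that Lemma \ref{l:geo} can be used in $\Om_t$. Taking $z=m$, we obtain the mixed analogue of Colesanti's inequality \cite[Theorem 20]{Col}:
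\begin{equation}\label{f:sup}
f_t((1-t)x+ty)\ge(1-t)f_0(x)+tf_1(y)\qquad\forall x\in\Om_0,\ y\in\Om_1 .
\end{equation}

We now recall the Borell--Brascamp--Lieb inequality \cite{Bo75,BL} in the plane. Let $r>0$, and let $g_0,g_1,g_t\ge0$ have finite positive integrals $I_0,I_1,I_t$. If $g_t((1-t)x+ty)^r\ge(1-t)g_0(x)^r+tg_1(y)^r$ whenever $g_0(x)g_1(y)>0$, then
$$
I_t^{\sigma}\ge(1-t)I_0^{\sigma}+tI_1^{\sigma},\qquad\sigma:=\frac r{1+2r}.
$$
By \eqref{f:sup}, this applies to $g_j:=v_j^{q+1}$, extended by zero, with $r=\frac{1-q}{2(1+q)}$ and $\sigma=\frac{1-q}4$. For $q=0$ we get the inequality for $\tau^{1/4}$. For $q>0$ we get the same inequality for $\mu_q^{-(1+q)/4}$, which by \eqref{f:lim} becomes the one for $\lambda^{-1/2}$ as $q\to1$.
\qed

\end{document}
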